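\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\newcommand{\zz}{\mathcal Z}
\newcommand{\fol}{\mathcal F}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\w}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\alphas}{\boldsymbol\alpha}
\newcommand{\betas}{\boldsymbol\beta}
\newcommand{\BSA}{\widehat{\mathit{BSA}}}
\newcommand{\BSD}{\widehat{\mathit{BSD}}}

\begin{document}

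\title{Bordered contact invariants without counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alishahi, F\"oldv\'ari, Hendricks, Licata, Petkova, and V\'ertesi used sorted foliated open books to single out generators of the type $A$ and type $D$ bordered sutured modules of a contact three-manifold with foliated boundary. We give a short proof of their theorem that these generators are independent of all choices, in its original chain-level form. The only Floer-theoretic step is a filtration lemma, which involves no count of holomorphic triangles. It gives invariance under stabilization, from which we deduce invariance under a change of cutting arcs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Homotopy theory says little about whether a contact structure on a three-manifold is tight, or whether two tight structures are isotopic. One of the most effective tools for such questions is the Heegaard Floer contact class of Ozsv\'ath and Szab\'o \cite{OS}, which is extracted from a supporting open book and vanishes for overtwisted structures. Honda, Kazez, and Mati\'c represented this class by an explicit generator \cite{HKM1}, and they used the same recipe to define a class in sutured Floer homology for manifolds with convex boundary \cite{HKM2}.

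Bordered Floer homology \cite{LOT} and its sutured extension \cite{Z} allow one to compute by cutting a manifold into pieces. On the contact side, the matching decompositions are the foliated open books of Licata and V\'ertesi \cite{LV}. Alishahi, F\"oldv\'ari, Hendricks, Licata, Petkova, and V\'ertesi \cite{AFHLPV} combined the two. From a sorted foliated open book for $(M,\xi,\fol)$ they built a diagram for a bordered sutured manifold $(-M,\mathsf\Gamma,\overline\zz)$, together with a preferred generator of its type $A$ and type $D$ modules.

Their proof that this generator is an invariant treats each move separately. Isotopies and arcslides are handled by adapting arguments from \cite{HKM1}, the latter a count of holomorphic triangles. Stabilization requires a second and longer triangle count, and cutting arcs are compared only after the book has been made sufficiently stabilized. Min and Varvarezos \cite{MV} later defined bordered contact invariants in greater generality, starting from the sutured class. Their approach takes the invariance theorem of \cite{HKM2} as an input and, as far as we know, does not yield the chain-level statement below.

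\subsection{Results}
We give a new proof of the main theorem of \cite{AFHLPV}.

\begin{maintheorem}[{\cite[Theorem 1]{AFHLPV}}]\label{thm:main}
Let $\HH$ and $\HH'$ be diagrams for $(-M,\mathsf\Gamma,\overline\zz)$ adapted to sorted foliated open books that support the foliated contact three-manifold $(M,\xi,\fol)$. Let $\x$ and $\x'$ be their preferred generators. Then some sequence of Heegaard moves from $\HH$ to $\HH'$ induces homotopy equivalences $f\colon\BSA(\HH)\to\BSA(\HH')$ and $g\colon\BSD(\HH)\to\BSD(\HH')$ with
\begin{equation}\label{eq:goal}
f_1(\x)=\x',\qquad f_{i+1}(\x,a_1,\dots,a_i)=0\ \text{ for all } i\geq1,\qquad g^1(\x)=1\otimes\x'.
\end{equation}
\end{maintheorem}

The proof rests on two observations. First, each point of $\x$ lies on an arc, which we call a \emph{pin}, that runs from suture to suture and meets no other curves. Counting the pinned points of a generator defines a filtration whose top level contains only $\x$. A move that avoids the pins induces a filtered homotopy equivalence, which has no choice but to preserve $\x$. One pin may be omitted if the two circles through its point meet nowhere else. This freedom is just what is needed to cancel the pair of circles created by a stabilization.

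Second, a single stabilization makes the two circles belonging to any given cutting arc meet only once. Sliding another arc over that one is then covered by the first observation. The partial open books and sufficiently stabilized books of \cite{AFHLPV} are never needed.

Several ingredients have precedents. The contact class was first defined through an extremal filtration level of rank one \cite{OS}, and Baldwin and Vela-Vick \cite{BV} express that filtration by counting points in one half of the Heegaard surface. A pinned point is the local picture for a contact $2$-handle in \cite{JZ}. Baldwin and Sivek \cite{BS} work with a form of the Giroux correspondence in which the arcs are part of the data, so that only stabilization has to be checked, and Wand \cite{W} also uses stabilizations together with arcslides. The Dehn twist computations in Example~\ref{ex:twist} are elementary, and we claim no novelty for them. Lemma~\ref{lem:slides} is a rearrangement of the surgery argument of \cite{HKM1,HKM2,AFHLPV}.

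We rely on two substantial results, both also used in \cite{AFHLPV}: the topological invariance of the bordered sutured modules, and the Giroux correspondence for sorted foliated open books. We take definitions from \cite{AFHLPV}, but we use none of its lemmas and no invariance theorem for any other contact class.

\subsection{Further directions}
The higher terms in \eqref{eq:goal} vanish because the arc diagram of a foliation is linearly ordered (Lemma~\ref{lem:order}). It would be interesting to know whether a similar chain-level statement holds for the general arc diagrams of \cite{MV}. We do not address the dependence of $f$ and $g$ on the sequence of moves.

\subsection*{Organization}
Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:construction} recalls the adapted diagram and isolates two of its properties. Section~\ref{sec:invariance} proves Theorem~\ref{thm:main}.

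\section{Preliminaries}\label{sec:prelim}

\subsection{Bordered sutured Floer homology}
We work over $\mathbb F_2$ with diagrams $(\Sigma,\betas,\alphas,\overline\zz)$. The first set of curves $\betas$ consists of circles and of arcs ending on $Z\subset\partial\Sigma$, and the second set $\alphas$ consists of circles. The components of $\partial\Sigma\setminus Z$ are the \emph{sutures}, and a region that meets a suture is \emph{sutured}. A generator has one point on each circle and at most one on each arc. Domains have multiplicity zero in sutured regions, and a domain is \emph{provincial} if it also avoids $Z$. A diagram is \emph{provincially admissible} if its only nonnegative provincial periodic domain is zero.

We call a generator \emph{closed} if $\delta^1$ and $m_1$ vanish on it, as do the operations $m_{i+1}$ with non-idempotent algebra inputs. Modules and maps are strictly unital, so only such inputs need to be considered in \eqref{eq:goal}. As usual, diffeomorphisms and changes of almost complex structure count as Heegaard moves.

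The following is \cite[Theorem 7.8]{Z} and its type $A$ counterpart, together with the definition of the maps; see also \cite[Sections 6.3 and 7.3]{LOT}.

\begin{theorem}\label{thm:floer}
Provincially admissible diagrams have modules $\BSA$ and $\BSD$, and moves through such diagrams induce maps as follows.
\begin{enumerate}
\item A stabilization in a sutured region induces, for suitable almost complex structures, the isomorphism that adds the new intersection point to each generator.
\item An isotopy, a handleslide, or a change of almost complex structure induces a homotopy equivalence.
\item The maps in \textup{(2)} and the structure maps count holomorphic strips or triangles. Such a curve from $\y$ to $\y'$ projects to a $2$-chain $D$ in $\Sigma$. Its multiplicity is zero near the sutures, and is nonnegative at every point not crossed by the curves during the move. The boundary of $D$ consists of an $\alpha$ part, which runs from $\y'$ to $\y$, a $\beta$ part, and chords in $Z$.
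\end{enumerate}
\end{theorem}

In (3), the $\alpha$ part may lie on both the old and the new $\alpha$ curves, and likewise for $\beta$. Forbidding holomorphic curves to cover a point of $\Sigma$ amounts to removing a small disk there, which adds a suture. Hence the theorem also applies to diagrams with extra basepoints, provided that the moves avoid them.

\subsection{Abstract foliated open books}
A \emph{foliated open book} $\BB=(\{S_i\}_{i=0}^{2k},h)$ consists of compact oriented surfaces with corners and a diffeomorphism $h\colon S_{2k}\to S_0$. Here $\partial S_i=B\cup A_i$, the binding $B$ is common to all pages and fixed by $h$, and $A_i$ is a union of intervals. The boundary orientation directs each interval of $A_i$ from a corner $e_+$ to a corner $e_-$. We call the direction that it gives to $B$ \emph{forward}.

For $i$ in a set $H_+$, the page $S_i$ is obtained by cutting $S_{i-1}$ along an arc $\gamma_i^+$ with ends on $A_{i-1}$, and we draw this arc on all pages before $S_i$. For $i$ in the complementary set $H_-$, it is obtained by attaching a $1$-handle along $A_{i-1}$, and we draw the cocore $\gamma_i^-$ on $S_i$ and all later pages. The book is \emph{sorted} if on every page these \emph{sorting arcs} are disjoint and properly embedded, and their ends occur in the following order along each interval of $A_i$, starting from $e_+$: first the $\gamma_j^+$ with $j$ decreasing, then the $\gamma_j^-$ with $j$ decreasing.

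Let $\gamma\subset S_r$ be a properly embedded arc with ends on $B$. To \emph{stabilize} along $\gamma$, attach a $1$-handle $K$ to every page at $\partial\gamma$, and insert a right-handed Dehn twist $\tau_c$ between two copies of the enlarged page $S_r\cup K$. Here $c$ is the union of $\gamma$ and the core of $K$. For $r=0$ this replaces $h$ by $\tau_c\circ h$ and leaves the sorting arcs alone, so a sorted book remains sorted.

Contact geometry enters only through the next theorem, and we refer to \cite{LV} for the meaning of \emph{support}. Books are considered up to isotopy and up to diffeomorphisms compatible with the boundary foliation.

\begin{theorem}[{\cite[Theorem 8.14]{LV}}]\label{thm:giroux}
Two sorted foliated open books that support the same foliated contact three-manifold can be stabilized, through sorted foliated open books, to the same sorted foliated open book.
\end{theorem}

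It is noted in \cite{AFHLPV}, by inspecting the proofs in \cite{LV}, that stabilizations on $S_0$ suffice. Here is a direct argument.

\begin{lemma}\label{lem:page}
If a sorted book is stabilized on $S_r$ and the result is sorted, then the result is also a stabilization on $S_0$.
\end{lemma}

\begin{proof}
Let $U$ be the union of the arcs $\gamma_i^-$ on $S_r$, and $V$ the union of the arcs $\gamma_i^+$. Sorting arcs are determined up to isotopy by the cuts, the handles, and the order of their ends, so the stabilized book has sorting arcs $\tau_c(U)$ and $V$ on this page. Take arcs $u\subset U$ and $v\subset V$, and close each one up over an auxiliary $1$-handle attached at its ends. As both books are sorted, the geometric intersection numbers $i(u,v)$ and $i(\tau_cu,v)$ vanish. The inequality
\[|i(\tau_cu,v)-i(u,c)\,i(c,v)|\leq i(u,v)\]
for simple closed curves \cite[Proposition 3.4]{FM} gives $i(u,c)\,i(c,v)=0$.

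Put $c$ in minimal position with $U$, $V$, and the cocore of $K$. It still runs once over $K$, and it now misses $U$ or misses $V$. In the first case $c$ lies in every earlier page, and the twist can be moved down to $S_0$. In the second it lies in every later page, and the twist can be moved up to $S_{2k}$, where $h\circ\tau_c=\tau_{h(c)}\circ h$.
\end{proof}

\begin{example}\label{ex:twist}
We record the effect of $\tau_c$ on two arcs. In the strip $\mathbb R\times[0,1]$, forward means rightward on the lower edge and leftward on the upper edge. The twist makes an arc turn right when it meets $c$.

(a) Identify the union of $K$ and a neighborhood of $\gamma$ with $(\mathbb R/\mathbb Z)\times[0,1]$. Let the cocore $b_0$ of $K$ be the segment from $(\epsilon,0)$ to $(-\epsilon,1)$. Moving its ends backward gives $a_0=\{0\}\times[0,1]$. Then $\tau_c(b_0)$ is the segment from $(\epsilon,0)$ to $(1-\epsilon,1)$, which misses $a_0$.

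(b) Let $\delta\subset S_0$ be an arc with ends on $B$, viewed as $\{0\}\times[0,1]$ in a strip. Let $\gamma$ be its \emph{forward push-off}, the segment from $(s,0)$ to $(-s,1)$ for a small $s>0$. Then $\tau_c(\delta)$ climbs from $(0,0)$ to the crossing with $\gamma$, turns down to $(s,0)$, traverses $K$, descends from $(-s,1)$ to the crossing, and climbs to $(0,1)$. It is therefore isotopic, relative to its ends, to an arc that follows $B$ from $(0,0)$ to $(s,0)$, traverses $K$, and follows $B$ from $(-s,1)$ to $(0,1)$. Thus it can be made disjoint from any given arc of $S_0$ whose ends avoid these two segments of $B$.
\end{example}

\section{Construction of the contact invariant}\label{sec:construction}

\subsection{Adapted bordered Heegaard diagram}
We recall the construction of \cite[Section 3]{AFHLPV}. Let $\BB$ be sorted, and write $S=S_0$ and $A=A_0$. The Heegaard surface is $\Sigma=S\cup_B-S$. We call $S$ its \emph{upper half}, and we write $\overline u$ for the copy in the \emph{lower half} of a subset $u\subset S$. The set $Z$ is $\overline A$, extended slightly across the corners, so there is one suture in each interval of $A$.

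For $i\in H_-$, the arc $\beta_i^-$ is $\overline{h(\gamma_i^-)}$. For $i\in H_+$, the arc $\beta_i^+$ is obtained from $\gamma_i^+$ by dragging its ends along $\partial\Sigma$ just past $e_+$ and into $\overline A$, keeping the arcs disjoint. Its part in the upper half is an arc $b_i^+$ with ends on $B$.

Let $P\subset S$ be the closure of the complement of a regular neighborhood of $A\cup\bigcup\gamma_i^+$. It is unaffected by the cuts and handle attachments, so $h$ restricts to an embedding $\phi\colon P\to S$. This embedding fixes $P\cap B$ and avoids the arcs $h(\gamma_i^-)$.

A \emph{cut system} is a set $\bb=\{b_j\}$ of disjoint arcs in $P$ with ends on $B$ which, together with the $b_i^+$, cut $S$ into disks containing exactly one interval of $A$ each. Cutting the regular neighborhood along the $b_i^+$ leaves only a collar of $\partial P\setminus B$. So the condition says equivalently that the components of $\partial P\setminus B$ are arcs, which we call \emph{stops}, and that $\bb$ cuts $P$ into disks with one stop each.

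Push the ends of $b_j$ slightly backward to get an arc $a_j$ that crosses $b_j$ once, at a point $x_j$. Define $a_i^+$ and $x_i^+$ from $b_i^+$ in the same way. The circles of the \emph{adapted diagram} $\HH(\BB,\bb)=(\Sigma,\betas,\alphas,\overline\zz)$ are
\[
\alpha_j=a_j\cup\overline{a_j},\qquad \alpha_i^+=a_i^+\cup\overline{a_i^+},\qquad \beta_j=b_j\cup\overline{\phi(b_j)},
\]
and its \emph{preferred generator} $\x$ consists of all the points $x_j$ and $x_i^+$.

\subsection{Two properties of the diagram}

\begin{definition}
A \emph{pin} through a point $x\in\alphas\cap\betas$ is an embedded arc in $\Sigma$ with ends on the sutures that meets $\alphas\cup\betas$ only at $x$, where it crosses both curves. We require that each long side of a thin neighborhood of the arc, with its boundary orientation, meets the $\alpha$ curve before the $\beta$ curve.
\end{definition}

In an adapted diagram, the curves in the upper half lie in thin bands around the arcs $b_j$ and $b_i^+$. These bands cut the upper half into disks with one suture each. Joining each point of $\x$ to the sutures on the two sides of its band, we obtain \emph{disjoint pins through all the points of $\x$}, lying in the upper half and away from $B$. The orientation condition holds because the arcs $a_j$ and $a_i^+$ were pushed backward.

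The second property concerns the algebra.

\begin{lemma}\label{lem:order}
In the algebras $\mathcal A(\pm\overline\zz)$, no nonempty sequence of non-idempotent strand diagrams leads from an idempotent back to itself.
\end{lemma}

\begin{proof}
Along each interval of $\overline A$, starting from $e_+$, we meet the ends of the $\beta_i^+$ with $i$ increasing and then the ends of the $\beta_i^-$ with $i$ decreasing. We can therefore renumber the arcs so that the numbers weakly increase along every component of $Z$. They increase strictly, since otherwise two matched points would be adjacent, which the nondegeneracy condition on arc diagrams \cite[Section 2]{Z} forbids. Assign to an idempotent the sum of the numbers of its arcs. All moving strands travel in the same direction along $Z$, so every non-idempotent strand diagram changes this sum, and always with the same sign.
\end{proof}

\section{Invariance}\label{sec:invariance}

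For diagrams with chosen generators, write $\HH\sim\HH'$ if they are joined by Heegaard moves each of which, performed in either direction, induces maps satisfying \eqref{eq:goal}. This is an equivalence relation. Condition \eqref{eq:goal} is preserved by composition of type $A$ or type $D$ maps, so it suffices to show that the $\sim$ class of an adapted diagram is unaffected by
\begin{enumerate}
\item the almost complex structure and isotopies of the data;
\item stabilization on $S_0$; and
\item the choice of cut system.
\end{enumerate}
All three will follow from one lemma.

\begin{lemma}\label{lem:pin}
Let $\x$ be a generator of a diagram with arc diagram $\overline\zz$. Suppose that disjoint pins are given through all points of $\x$ with at most one exception, and that the exceptional point, if there is one, is the only intersection of two circles $\alpha_*$ and $\beta_*$. Then the diagram is provincially admissible and $\x$ is closed.

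Moreover, consider a change of almost complex structure, or an isotopy or handleslide that is supported away from the pins and leaves $\alpha_*$ and $\beta_*$ in place. The induced maps satisfy \eqref{eq:goal}, with $\x'$ the copy of $\x$ in the new diagram.
\end{lemma}

\begin{proof}
Let $N$ be the union of thin neighborhoods of the pins. On each long side of $N$, put a basepoint between the $\alpha$ strand and the $\beta$ strand, and let $n_\w$ denote the total multiplicity at these basepoints. During the move, the curves in $N$ change only by the small perturbations needed for transversality, which we keep away from the basepoints.

Let $\ell(\y)$ be the number of points of a generator $\y$ in $N$, that is, the number of pinned points it uses. Then \emph{$\x$ is the only generator on which $\ell$ is maximal}. Indeed, a generator containing all the pinned points has at most one more point, and that point must lie on both $\alpha_*$ and $\beta_*$.

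Let $D$ be a domain from $\y$ to $\y'$, or a $2$-chain as in Theorem~\ref{thm:floer}(3). Walk along a long side of $N$ from its initial point, on a suture, to its basepoint. The multiplicity of $D$ starts at zero. It rises by one whenever the $\alpha$ part of $\partial D$ leaves $N$ across our path, and falls by one whenever that part enters. The rest of the side meets no $\alpha$ curve. Since the $\alpha$ part runs from $\y'$ to $\y$, summing over all sides gives
\begin{equation}\label{eq:filtration}
\ell(\y')-\ell(\y)=n_\w(D).
\end{equation}

By \eqref{eq:filtration}, a nonnegative periodic domain vanishes at the basepoints, and hence in all four quadrants at every pinned point. If it is provincial, its boundary is therefore zero or of the form $p\alpha_*+q\beta_*$. As $\alpha_*\cdot\beta_*=\pm1$, we have $p=q=0$, and the domain is zero. This proves provincial admissibility. The hypotheses persist throughout the move, so Theorem~\ref{thm:floer} applies to it.

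By \eqref{eq:filtration} and positivity, neither the structure maps nor the induced maps decrease $\ell$. So when one of them is applied to $\x$, the only generator that can appear in the output is $\x$, or its copy $\x'$. These have the same idempotent, so Lemma~\ref{lem:order} rules out every term involving a non-idempotent algebra element. The differential squares to zero, and it follows that $\x$ is closed. It also follows that \eqref{eq:goal} holds up to a coefficient $\lambda\in\mathbb F_2$ in front of $\x'$.

It remains to see that $\lambda=1$. By \eqref{eq:filtration}, the part of an induced map that preserves $\ell$ counts exactly the curves that miss the basepoints. It is thus the map induced by the same move on the diagrams with these extra basepoints, and so is a homotopy equivalence. Discarding the non-idempotent algebra elements, we get a quasi-isomorphism of chain complexes that splits as a direct sum over the values of $\ell$. Its top summand is multiplication by $\lambda$ on $\mathbb F_2$, so $\lambda=1$.
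\end{proof}

The reverse of a move in Lemma~\ref{lem:pin} satisfies the same hypotheses, so the two diagrams are related by $\sim$. Note also that the lemma shows the preferred generator of an adapted diagram to be closed.

\begin{proposition}\label{prop:isotopy}
The $\sim$ class of $\HH(\BB,\bb)$ does not depend on the almost complex structure, and is unchanged by isotopies of $h$, of the sorting arcs, and of $\bb$.
\end{proposition}

\begin{proof}
An isotopy of the arcs extends to $S$ and doubles to an isotopy of $\Sigma$. After applying the resulting diffeomorphism, the two diagrams differ only by an isotopy of the $\beta$ curves in the lower half. An isotopy of $h$ has the same effect. Apply Lemma~\ref{lem:pin} with every point pinned.
\end{proof}

\begin{proposition}\label{prop:stab}
Let $\BB'$ be the stabilization of $\BB$ along any arc $\gamma\subset S_0$, and let $b_0$ be the cocore of the new handle $K$. Then $\HH(\BB,\bb)\sim\HH(\BB',\bb\cup\{b_0\})$.
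\end{proposition}

\begin{proof}
We may assume that $K$ is attached to $P$ away from the bands. Then $P$ is replaced by $P\cup K$ and $\phi$ by $\tau_c\circ\phi$, and $\bb\cup\{b_0\}$ is a cut system. The two copies of $K$ form a tube attached to $\Sigma$, and both $\alpha_0=a_0\cup\overline{a_0}$ and $m=b_0\cup\overline{b_0}$ are belt circles of this tube. Regard $\tau_c$ as a diffeomorphism of the new surface supported in its lower half. The curves of the new diagram are then
\[\alphas\cup\{\alpha_0\}\qquad\text{and}\qquad\tau_c(\betas\cup\{m\}).\]
By Example~\ref{ex:twist}(a) and Proposition~\ref{prop:isotopy}, we may assume that $\beta_0=\tau_c(m)$ meets $\alpha_0$ only at $x_0$.

Let $\Delta\subset\Sigma$ be a thin disk containing $\overline\gamma$ and the feet of the tube, so that $\tau_c$ is supported in the union of $\Delta$ and the tube. By an isotopy of $\Sigma$ supported near $\Delta$, push all strands that cross $\overline\gamma$ along it and past one of its ends. We obtain curves $\alphas^\circ$ and $\betas^\circ$ that miss $\Delta$.

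When the tube is present, the same motion can be carried out by sliding each strand over a belt circle as it passes the foot. Thus isotopies and handleslides take $\alphas\cup\{\alpha_0\}$ to $\alphas^\circ\cup\{\alpha_0\}$, and take $\betas\cup\{m\}$ to $\betas^\circ\cup\{m\}$. Applying $\tau_c$ to the second sequence gives moves from $\tau_c(\betas\cup\{m\})$ to $\betas^\circ\cup\{\beta_0\}$. All these moves leave $\alpha_0$ and $\beta_0$ in place. They occur near $\Delta$ and the tube, hence away from the pins of $\HH(\BB,\bb)$. So Lemma~\ref{lem:pin} applies to each of them, with exceptional point $x_0$.

We have reached a stabilization of the diagram $(\Sigma,\betas^\circ,\alphas^\circ,\overline\zz)$ in the region containing $\Delta$. This region is sutured, because the end of $\overline\gamma$ that no strand has passed is still joined to a suture through the upper half. Destabilizing deletes $x_0$, by Theorem~\ref{thm:floer}(1). Undoing the isotopy of $\Sigma$, with every remaining point pinned, returns us to $\HH(\BB,\bb)$ and its preferred generator.
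\end{proof}

We turn to the cut system. Suppose that a segment $\sigma$ of $P\cap B$ runs from an end of $b_1$ to an end of another arc $b_2$, with no ends of $\bb$ in between. The \emph{arcslide} of $b_1$ over $b_2$ replaces $b_1$ by a push-off of $b_1\cup\sigma\cup b_2$, and the result is again a cut system. Call the slide forward or backward according to the direction of $\sigma$. The inverse of a backward slide is a forward slide.

\begin{proposition}\label{prop:slide}
If $\bb$ and $\bb'$ differ by an arcslide, then $\HH(\BB,\bb)\sim\HH(\BB,\bb')$.
\end{proposition}

\begin{proof}
After exchanging $\bb$ and $\bb'$ if necessary, $b_1$ slides forward over $b_2$. Then $\sigma$ arrives at one end of $b_2$ from behind, and the moving end of $b_1$ lands just in front of the other end of $b_2$.

Stabilize along the forward push-off of $\delta=\phi(b_2)$. The feet of $K$ lie just in front of the two ends of $b_2$, and we take the landing point of $b_1$ to come before the foot. Neither foot obstructs the slide, so $\bb\cup\{b_0\}$ and $\bb'\cup\{b_0\}$ differ by the same arcslide in $P\cup K$. By Proposition~\ref{prop:stab}, it suffices to compare the diagrams of these two cut systems for the stabilized book.

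The ends of $a_2$ lie behind those of $b_2$. By Example~\ref{ex:twist}(b) and Proposition~\ref{prop:isotopy}, we may therefore assume that $\tau_c(\delta)$ misses $a_2$. In other words, $\alpha_2\cap\beta_2=\{x_2\}$ in both diagrams.

The arcslide changes the diagram by sliding $\alpha_1$ over $\alpha_2$ and $\beta_1$ over $\beta_2$. Take the new arc to agree with $b_1$ away from $\sigma\cup b_2$. Then these handleslides, and the isotopies that accompany them, can be performed near $\sigma\cup\alpha_2\cup\beta_2$ without moving $\alpha_2$ or $\beta_2$. This set misses the pins through all points other than $x_2$. So Lemma~\ref{lem:pin} applies, with exceptional point $x_2$.
\end{proof}

\begin{lemma}\label{lem:slides}
Any two cut systems $\bb$ and $\bb'$ are related by isotopies and arcslides.
\end{lemma}

\begin{proof}
An arc $u\subset P$ with ends on $B$ and disjoint from $\bb$ divides one disk of $P\setminus\bb$ in two. Let $D_u$ be the part without the stop. If $b_j$ appears exactly once among the sides of $D_u$, then sliding it over the other sides in turn converts it into $u$. We call this an \emph{exchange}, and we show that exchanges suffice.

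Suppose that $\bb$ and $\bb'$ intersect, transversely. Follow an arc of $\bb'$ from one end to its first intersection with $\bb$, which lies on $b_j$, say. This segment divides a disk of $P\setminus\bb$ into a part $D_1$ containing the stop and a part $D_2$, and it splits one of the two copies of $b_j$ into halves. Let $u_i$ be the push-off into $D_i$ of the union of the segment and the half lying on $D_i$. Each $u_i$ meets $\bb'$ fewer times than $b_j$ does. If the other copy of $b_j$ lies on $D_2$, then $b_j$ appears exactly once on $D_{u_2}$. Otherwise it appears exactly once on $D_{u_1}$. In either case an exchange reduces the number of intersections.

We may thus assume that each arc of $\bb'$ belongs to $\bb$ or is disjoint from it. Take $u\in\bb'\setminus\bb$. Some arc of $\bb\setminus\bb'$ appears exactly once on $D_u$. For if not, regluing the sides of $D_u$ that appear twice would give a subsurface of $P$ that has no stop and is cut off by arcs of $\bb'$, and this subsurface would contain a disk of $P\setminus\bb'$. So an exchange increases the number of common arcs. Eventually $\bb'\subset\bb$, and then $\bb'=\bb$, since the number of arcs is determined by $\chi(P)$ and the number of stops.
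\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:giroux} and Lemma~\ref{lem:page}, the two books are taken to a common sorted book $\BB$ by stabilizations on $S_0$. Propositions~\ref{prop:isotopy} and~\ref{prop:stab} give cut systems $\bb$ and $\bb'$ for $\BB$ with $\HH\sim\HH(\BB,\bb)$ and $\HH'\sim\HH(\BB,\bb')$. By Lemma~\ref{lem:slides} and Propositions~\ref{prop:isotopy} and~\ref{prop:slide}, we have $\HH(\BB,\bb)\sim\HH(\BB,\bb')$. Hence $\HH\sim\HH'$, and composing the maps induced by the moves gives $f$ and $g$ satisfying \eqref{eq:goal}.
\end{proof}

The preferred generators are therefore closed and equivalent in the sense of \cite{AFHLPV}, so the classes $c_A(M,\xi,\fol)$ and $c_D(M,\xi,\fol)$ are well defined.

\begin{thebibliography}{AFHLPV}

\bibitem[AFHLPV]{AFHLPV} A.~Alishahi, V.~F\"oldv\'ari, K.~Hendricks, J.~Licata, I.~Petkova, and V.~V\'ertesi, \emph{Bordered Floer homology and contact structures}, arXiv:2011.08672.

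\bibitem[BS]{BS} J.~A.~Baldwin and S.~Sivek, \emph{Instanton Floer homology and contact structures}, Selecta Math. \textbf{22} (2016), 939--978.

\bibitem[BV]{BV} J.~A.~Baldwin and D.~S.~Vela-Vick, \emph{A note on the knot Floer homology of fibered knots}, Algebr. Geom. Topol. \textbf{18} (2018), 3669--3690.

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Series 49, Princeton University Press, 2012.

\bibitem[HKM1]{HKM1} K.~Honda, W.~H.~Kazez, and G.~Mati\'c, \emph{On the contact class in Heegaard Floer homology}, J. Differential Geom. \textbf{83} (2009), 289--311.

\bibitem[HKM2]{HKM2} K.~Honda, W.~H.~Kazez, and G.~Mati\'c, \emph{The contact invariant in sutured Floer homology}, Invent. Math. \textbf{176} (2009), 637--676.

\bibitem[JZ]{JZ} A.~Juh\'asz and I.~Zemke, \emph{Contact handles, duality, and sutured Floer homology}, Geom. Topol. \textbf{24} (2020), 179--307.

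\bibitem[LOT]{LOT} R.~Lipshitz, P.~Ozsv\'ath, and D.~Thurston, \emph{Bordered Heegaard Floer homology}, Mem. Amer. Math. Soc. \textbf{254} (2018), no.~1216.

\bibitem[LV]{LV} J.~E.~Licata and V.~V\'ertesi, \emph{Foliated open books}, Algebr. Geom. Topol. \textbf{24} (2024), 3139--3197; arXiv:2002.01752. Theorem numbering as cited in \cite{AFHLPV}.

\bibitem[MV]{MV} H.~Min and K.~Varvarezos, \emph{On contact invariants in bordered Floer homology}, arXiv:2410.05511.

\bibitem[OS]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Heegaard Floer homology and contact structures}, Duke Math. J. \textbf{129} (2005), 39--61.

\bibitem[W]{W} A.~Wand, \emph{Tightness is preserved by Legendrian surgery}, Ann. of Math. \textbf{182} (2015), 723--738.

\bibitem[Z]{Z} R.~Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

\end{thebibliography}

\end{document}
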